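# Medium-enhanced polaron repulsion beyond Bogoliubov theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the interaction between condensed bosonic impurities in a dilute Bose gas through first order in the medium density, one full order beyond Bogoliubov theory. For equal masses we obtain every universal term at this order. The only non-universal input is one vacuum three-body coupling. The logarithm previously identified as the leading correction is one of three terms, and supplies about one fortieth of their sum when the scattering lengths are equal. For attractive polarons the sum can have the opposite sign. A term with the signature of phase-space filling appears at third order in the impurity–medium scattering length, rather than fifth. We also give the complete logarithm at any mass ratio.

---

An impurity in a quantum gas forms a polaron, and a dilute gas of polarons is described by a few parameters. For condensed bosonic impurities ($\downarrow$) in a medium ($\uparrow$) of fixed density, these are defined by the energy density

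$$\mathcal E=\mathcal E_0+E_{\rm pol}\,n_\downarrow+\tfrac12F n_\downarrow^2+\dots\tag{1}$$

The polaron interaction $F$ is now being probed in cold atoms and semiconductors, with results that differ even in sign [1–3].

Levinsen, Bleu, and Parish [4] calculated $F$ from the Bogoliubov energy of a Bose mixture [5] and found that the medium enhances the bare repulsion. Beyond that order they isolated one term, proportional to $n_\uparrow a_{\uparrow\downarrow}^4\ln n_\uparrow$. They also placed phase-space filling, signalled by odd powers of $a_{\uparrow\downarrow}$, at fifth order or higher. A later extension to other statistics and media is of second order in $a_{\uparrow\downarrow}$ [6]. Other work on mixtures beyond Bogoliubov theory includes only part of the next order [7,8]. For a single component, that order is known completely [9–11].

In this Letter, we obtain the complete next order of $F$. The derivation is a low-density expansion within the standard effective theory of dilute gases, at the same level of rigor as Refs. [4,10].

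***Polaron interaction.—*** We take equal masses $m$, $\hbar=1$, and a miscible mixture, $a_{\uparrow\downarrow}^2<a_{\uparrow\uparrow}a_{\downarrow\downarrow}$. All scattering lengths are small compared with $\xi=(8\pi n_\uparrow a_{\uparrow\uparrow})^{-1/2}$. Define

$$x=\frac{a_{\uparrow\downarrow}}{a_{\uparrow\uparrow}},\quad y=\frac{a_{\downarrow\downarrow}}{a_{\uparrow\uparrow}},\quad q_1=\frac{2\pi}3-\sqrt3,\quad q_2=2\pi-\sqrt3,\quad q_3=2q_1+q_2 .$$

Our main result is

$$\begin{aligned}F={}&\frac{4\pi}{m}\left[a_{\downarrow\downarrow}+\frac{16\sqrt2}{3\pi}\frac{a_{\uparrow\downarrow}^2}{a_{\uparrow\uparrow}\xi}\left(a_{\downarrow\downarrow}-\frac{a_{\uparrow\downarrow}^2}{4a_{\uparrow\uparrow}}\right)\right]\\&+n_\uparrow h(\kappa)+\frac{4\pi n_\uparrow}{m}\left[4\Gamma\ln\frac{2}{\kappa^2\xi^2}+a_{\uparrow\uparrow}^4\,p(x,y)\right]+O(n_\uparrow^{3/2}\ln n_\uparrow).\end{aligned}\tag{2}$$

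The first line is the result of Ref. [4]. In the second,

$$\Gamma=q_1a_{\uparrow\downarrow}^4+2q_2a_{\uparrow\downarrow}^3a_{\downarrow\downarrow}+q_3a_{\uparrow\downarrow}^2a_{\downarrow\downarrow}^2,\tag{3}$$

$$p=-46.5x^2y-15.2x^2y^2+259.4x^3y+58.9x^4+95.6x^4y-96.0x^5-13.25x^6 .\tag{4}$$

Exact expressions for these coefficients are given in Eq. (11). The quantity $h(\kappa)$ is the vacuum $\downarrow\downarrow\uparrow$ three-body coupling at an arbitrary momentum scale $\kappa$, defined in Sec. S2. It is independent of $n_\uparrow$ and $a_{\uparrow\uparrow}$, and its running $\kappa\,dh/d\kappa=32\pi\Gamma/m$ makes $F$ independent of $\kappa$.

Equation (2) has three consequences.

1. The leading correction to Bogoliubov theory is $-(32\pi/m)n_\uparrow\Gamma\ln(\xi/R)$, with $R$ a microscopic length. The first term of $\Gamma$ reproduces Eq. (9) of Ref. [4]. The three coefficients in $\Gamma$ are $0.36$, $9.10$, and $5.28$, so that term is usually the smallest.
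2. For $-24.5<a_{\uparrow\downarrow}/a_{\downarrow\downarrow}<-0.59$ we have $\Gamma<0$. The correction is then repulsive, whereas the term of Ref. [4] is always attractive.
3. An odd power already appears in $a_{\uparrow\downarrow}^3a_{\downarrow\downarrow}\ln(\xi/R)$. This term is repulsive for attractive polarons and attractive for repulsive ones, as expected of phase-space filling [3,4]. The $x^5$ term has the same sign pattern.

***Collective-variable approach.—*** We use the density variables of Bogoliubov and Zubarev [12], $\rho_{\sigma\mathbf k}=N_\sigma^{-1/2}\sum_{j\in\sigma}e^{i\mathbf k\cdot\mathbf r_j}$ with $\mathbf k\ne0$, and set $2m=1$. We treat the contact interactions in dimensional regularization, so that $g_{\sigma\sigma'}=8\pi a_{\sigma\sigma'}$.

Let $\lambda_\pm$ be the eigenvalues of $M_{\sigma\sigma'}=2g_{\sigma\sigma'}\sqrt{n_\sigma n_{\sigma'}}$, and $O_{\sigma s}$ its orthonormal eigenvectors. After rotating the densities by $O$, the chain rule gives the Hamiltonian, up to a constant, as

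$$\begin{aligned}\hat H={}&\sum_{s\mathbf k}\Big[k^2(\rho_{s\mathbf k}\partial_{s\mathbf k}-\partial_{s\mathbf k}\partial_{s,-\mathbf k})+\tfrac14\lambda_s\rho_{s\mathbf k}\rho_{s,-\mathbf k}\Big]\\&+\frac1{\sqrt V}\sum_{s_1s_2s_3}T_{s_1s_2s_3}\sum_{\mathbf k+\mathbf q\neq0}\mathbf k\cdot\mathbf q\;\rho_{s_3,\mathbf k+\mathbf q}\,\partial_{s_1\mathbf k}\partial_{s_2\mathbf q}.\end{aligned}\tag{5}$$

Here $\partial=\partial/\partial\rho$ and $T_{s_1s_2s_3}=\sum_\sigma O_{\sigma s_1}O_{\sigma s_2}O_{\sigma s_3}/\sqrt{n_\sigma}$.

The first line is Bogoliubov theory. Its modes have energy $k^2\alpha$, with $\alpha=\sqrt{1+\lambda_s/k^2}$. Its right and left ground states are $\exp[-\frac14\sum(\alpha\mp1)\rho_{s\mathbf k}\rho_{s,-\mathbf k}]$, so that $\langle\rho_{s\mathbf k}\rho_{s,-\mathbf k}\rangle=1/\alpha$.

The second line has zero expectation value. Acting on the right or left ground state, it creates three modes with $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$ and symmetrized amplitude $TP_\mp/(12\sqrt V)$, where

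$$P_\pm=\sum_{i<j}\mathbf k_i\cdot\mathbf k_j(\alpha_i\pm1)(\alpha_j\pm1).$$

There are six contractions, so second-order perturbation theory gives

$$\mathcal E_2=\sum_{s_1s_2s_3}T_{s_1s_2s_3}^2J(\lambda_{s_1},\lambda_{s_2},\lambda_{s_3}),\qquad J=-\frac1{24}\int_{\mathbf k_1\mathbf k_2}\frac{P_+P_-}{\alpha_1\alpha_2\alpha_3D}.\tag{6}$$

Here $D=\sum_ik_i^2\alpha_i$ and $\int_{\mathbf k}=\int d^3k/(2\pi)^3$.

The logarithmic divergence of $J$ is absorbed by the three-body energy $\frac16\sum h_{\sigma\sigma'\sigma''}n_\sigma n_{\sigma'}n_{\sigma''}$ (Sec. S1). This energy contributes $n_\uparrow h$ to $F$, with $h\equiv h_{\downarrow\downarrow\uparrow}$. Three-loop diagrams and effective-range operators are smaller by a further factor of order $n_\uparrow^{1/2}$, up to a logarithm [10,13].

***Polaron limit.—*** Write $\eta=n_\downarrow/n_\uparrow$, $\delta=y-x^2$, and $\lambda=2/\xi^2$. Then

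$$\lambda_+/\lambda=1+x^2\eta+x^2\delta\eta^2+O(\eta^3),\qquad\lambda_-/\lambda=\delta\eta+O(\eta^2).$$

The eigenvector of $\lambda_+$ is proportional to $(1,\tau\sqrt\eta)$, with $\tau=x(1+\delta\eta+\dots)$. Equation (6) becomes

$$\begin{aligned}n_\uparrow(1+\tau^2\eta)^3\mathcal E_2={}&(1+\tau^3\eta)^2J_{+++}+3\eta\tau^2(\tau-1)^2J_{++-}\\&+3\tau^2(1+\tau\eta)^2J_{+--}+\eta^{-1}(1-\tau^3\eta^2)^2J_{---}.\end{aligned}\tag{7}$$

The last term is $O(\eta^3\ln\eta)$. For the others, set $\mathcal J=12288\pi^3J$, $L=\ln(\lambda_+/\kappa^2)$, and $w=4\pi/3-\sqrt3=(q_1+q_2)/2$. The Supplemental Material shows that, after renormalization,

$$\begin{aligned}\mathcal J_{+++}&=\lambda_+^4(j_0+6wL),\\\mathcal J_{++-}&=\lambda_+^4(j_1+q_1L)+\lambda_+^3\lambda_-(j_2+2q_2L)+O(\lambda_-^{3/2}),\\\mathcal J_{+--}&=\lambda_+^2\lambda_-^2(j_3+q_3L)+O(\lambda_-^{5/2}),\end{aligned}\tag{8}$$

with

$$j_0=48.439,\qquad j_1=0.2757,\qquad j_2=15.1917,\qquad j_3=-3.8024.\tag{9}$$

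The constant $j_0$ follows from Tan's single-component result [11]. The other three are calculated analytically in Sec. S3. The remainders in Eq. (8) contribute to the energy at order $n_\downarrow^{5/2}$.

At order $\lambda^4\eta^2$, the four parentheses in Eq. (8) enter $12288\pi^3n_\uparrow\mathcal E_2$ with the respective weights

$$\begin{aligned}c_0&=\delta(6x^3-2x^2)+2x^5+x^6,&c_2&=3\delta x^2(x-1)^2,\\c_1&=6\delta x^2(x-1)(2x-1)+3x^4(x-1)^2,&c_3&=3\delta^2x^2.\end{aligned}\tag{10}$$

Expanding $\ln\lambda_+$ adds $6w(\delta x^2+x^4/2+2x^5)+3q_1x^4(x-1)^2$. The sum enters $F$ with the prefactor $2\lambda^4/(12288\pi^3n_\uparrow^3)=\frac43(4\pi/m)n_\uparrow a_{\uparrow\uparrow}^4$.

The logarithms combine to $6wc_0+q_1c_1+2q_2c_2+q_3c_3=3\Gamma/a_{\uparrow\uparrow}^4$. With $K_1=j_0-3j_1-\frac32j_2$ and $K_2=j_3-2j_1-\frac12j_2$, the remaining terms are

$$\begin{aligned}\tfrac34p={}&(6w-2K_1)x^2y+3j_3x^2y^2+6(j_0-3j_1-j_2)x^3y\\&+(2j_0-3j_1-3j_2-3w+3q_1)x^4-6K_2x^4y\\&+(12w-6q_1-4K_1)x^5+(K_1+3K_2+3q_1)x^6 .\end{aligned}\tag{11}$$

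This establishes Eqs. (2)–(4).

As a check, at $x=y=1$ the energy can depend only on $n_\uparrow+n_\downarrow$. There we find $\Gamma=6wa^4$ and $p=4j_0+20w$, which is exactly what two density derivatives of the single-component energy give.

***Three-body interpretation of the logarithm.—*** The coefficient $\Gamma$ can also be obtained from the vacuum three-body problem, at any mass ratio $\gamma=m_\downarrow/m_\uparrow$. Section S2 gives $\kappa\,dh/d\kappa=32\pi\Gamma_\gamma/m_\downarrow$, where $\varphi=\arcsin[\gamma/(1+\gamma)]$ and

$$\begin{aligned}\frac{\Gamma_\gamma}{a_{\uparrow\downarrow}^2}={}&\left[\frac{(1+\gamma)^2}{\gamma}\varphi-\sqrt{2\gamma+1}\right](a_{\uparrow\downarrow}+a_{\downarrow\downarrow})^2\\&+2(1+\gamma)(\pi-2\varphi)\,a_{\downarrow\downarrow}(a_{\uparrow\downarrow}+a_{\downarrow\downarrow})-2\sqrt{2\gamma+1}\,a_{\downarrow\downarrow}^2 .\end{aligned}\tag{12}$$

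At $\gamma=1$ this equals Eq. (3), which confirms that result independently.

Given the expansion (1), the two-loop part of $F$ can depend on $\kappa$ only through $\kappa\xi$, and this dependence must cancel that of $h$. The leading correction at any mass ratio is therefore

$$\Delta F=-\frac{32\pi}{m_\downarrow}n_\uparrow\Gamma_\gamma\ln(\xi/R).\tag{13}$$

Threshold three-body amplitudes in mixtures have been studied before [14,15], and we claim no novelty for the vacuum logarithm itself.

***Discussion.—*** Equation (2) brings the polaron interaction to the order at which the single-component equation of state is known. Since $h$ does not involve $a_{\uparrow\uparrow}$, the dependence of $F$ on the medium's own interaction is predicted without a free parameter. So is the coefficient of $n_\uparrow\ln n_\uparrow$. Both could be tested by injection spectroscopy at fixed medium density, or by quantum Monte Carlo calculations.

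Two tasks remain. The coupling $h$ must be supplied by a three-body calculation or by a measurement. For unequal masses we have obtained the logarithm but not the accompanying constants.

---

# SUPPLEMENTAL MATERIAL

Here we derive Eqs. (8), (9), and (12). Throughout, $(i,j,k)$ denotes a permutation of $(1,2,3)$.

## S1. SUNSET INTEGRAL AND RENORMALIZATION

Define $\Pi=\alpha_1\alpha_2\alpha_3$, $W=\Pi-\sum_i\alpha_i$, and $N=\sum_i\lambda_i(\alpha_j\alpha_k-1)$. Momentum conservation and $\lambda_i=k_i^2(\alpha_i^2-1)$ give $2P_\pm=D(W\mp2)-N$. Hence

$$\begin{aligned}\frac{4P_+P_-}{\Pi D}=\frac{N^2}{\Pi D}+\sum_{\rm cyc}\bigg\{&\frac{(k_1^2-\lambda_1)(\alpha_2\alpha_3-1)^2+k_1^2[(\alpha_2+\alpha_3)^2-4]}{\alpha_2\alpha_3}\\&-\frac{2k_1^2}{\alpha_1}\Big(\alpha_2+\alpha_3-\frac1{\alpha_2}-\frac1{\alpha_3}\Big)\bigg\}.\end{aligned}$$

In the first fraction within the braces, angular averaging replaces $k_1^2$ by $k_2^2+k_3^2$. All terms in the braces then factorize. With $\nu=\lambda^{3/2}/6\pi^2$, the required one-loop integrals are

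$$\int_{\mathbf k}\{1,\ \alpha,\ \alpha^{-1},\ k^2\alpha,\ k^2\alpha^{-1}\}=\{0,\ -\nu,\ 2\nu,\ \tfrac25\lambda\nu,\ -\tfrac85\lambda\nu\}.$$

We obtain

$$\mathcal J=-128\pi^3\Sigma-\frac{32}{9\pi}\sum_{\rm cyc}(\lambda_2\lambda_3)^{3/2}(2\lambda_2+2\lambda_3-5\lambda_1),\qquad\Sigma=\int_{\mathbf k_1\mathbf k_2}\frac{N^2}{\Pi D}.\tag{S1}$$

At large momenta, $N\to\sum_iz_i/2k_i^2$ with $z_i=\lambda_i(\lambda_j+\lambda_k)$. We renormalize by subtracting from $\Sigma$ the quantity

$$\Sigma_\kappa=\frac14\sum_{i,l}\int_{\mathbf k_1\mathbf k_2}\frac{\theta(k_i-\kappa)\,z_iz_l}{k_i^2k_l^2(k_1^2+k_2^2+k_3^2)}.\tag{S2}$$

This is a polynomial in the $\lambda_i$. We can evaluate its contribution to Eq. (6) using

$$\sum T^2\lambda_1^a\lambda_2^b\lambda_3^c=\sum_{\sigma\sigma'}\frac{(M^a)_{\sigma\sigma'}(M^b)_{\sigma\sigma'}(M^c)_{\sigma\sigma'}}{\sqrt{n_\sigma n_{\sigma'}}}.$$

The contribution equals $\frac16\sum n_\sigma n_{\sigma'}n_{\sigma''}$ times the vacuum integral (S4) below, restricted to $k_i>\kappa$. It is therefore part of $h(\kappa)$. Its $\kappa$ dependence, together with dimensional analysis, gives the first line of Eq. (8).

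We expand in $\lambda_-$ by regions [16]. Integer powers come from Taylor expanding the integrand. Half-integer powers come from momenta of order $\sqrt{\lambda_-}$ and begin at $\lambda_-^{3/2}$. For $J_{+--}$, that leading term in $\Sigma$ is

$$2\lambda_+^2\int_{\mathbf k}\frac{1}{k^2\alpha_+(\alpha_++1)}\int_{\mathbf k'}\frac{(\alpha_--1)^2}{\alpha_-}=-4\lambda_+\nu_+\nu_- .$$

It cancels against the factorized term in Eq. (S1). The next half-integer power is $\lambda_-^{5/2}$, as stated in Eq. (8).

## S2. THREE-BODY PROBLEM AT ARBITRARY MASS RATIO

Let $a_i$, $\mu_i$, and $g_i=2\pi a_i/\mu_i$ be the scattering length, reduced mass, and coupling of the pair that excludes particle $i$. The scattered part of the zero-energy wave function is $-[h+\sum_iA_i(k_i)]/\epsilon$, where $\epsilon=\sum_ik_i^2/2m_i$. Through order $k^0$, the amplitudes follow by iterating [17]

$$A_i(k_i)=g_i\Big[(2\pi)^3\delta(\mathbf k_i)-\sum_l\int_{\mathbf k_j}A_l(k_l)/\epsilon\Big].\tag{S3}$$

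At second order, $A_i^{(2)}=-\chi_i/k_i^2$ with $\chi_i=4\pi g_i(a_j+a_k)$. At fourth order, the large-momentum part of $\sum_iA_i^{(4)}$ is

$$-\sum_{i,l}\int_{\mathbf k_1\mathbf k_2}\frac{\chi_i\chi_l}{k_i^2k_l^2\epsilon}.\tag{S4}$$

We define $h(\kappa)$ as the contact coupling when this last iteration is cut off at $k_i=\kappa$.

For $l=j\neq i$, we do the angular integral and use

$$\int_0^\infty dv\,\ln\frac{\cosh v+c}{\cosh v-c}=\pi\arcsin c .\tag{S5}$$

For $l=i$, the inner integral is the usual two-body bubble. Since the total amplitude is independent of $\kappa$,

$$\kappa\frac{dh}{d\kappa}=\frac1{4\pi^3}\left[\sum_{i\ne j}m_k\chi_i\chi_j\arcsin\frac{\sqrt{\mu_i\mu_j}}{m_k}-\sqrt{\frac{m_1+m_2+m_3}{m_1m_2m_3}}\sum_i\mu_i^2\chi_i^2\right].$$

For $\downarrow\downarrow\uparrow$, the arcsines equal $\varphi$ for the $\downarrow\downarrow$ pair and $\pi/4-\varphi/2$ for each $\downarrow\uparrow$ pair. This gives Eq. (12).

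For equal masses $m=1$, the iteration uses the Mellin transform

$$\int_{-\infty}^\infty dv\,e^{sv}\ell(v)=\frac{2\pi\sin(\pi s/6)}{s\cos(\pi s/2)},\qquad\ell(v)=\ln\frac{2\cosh v+1}{2\cosh v-1}.\tag{S6}$$

With $\zeta_i=a_i(a_j+a_k)$ and $b_i=a_i[\frac\pi3(\zeta_j+\zeta_k)-\frac{\sqrt3}2\zeta_i]$, we find $A_i^{(3)}=16\pi^2b_i/k_i$ and

$$A_i^{(4)}=16\pi a_i\left[\frac{\sqrt3\pi}2b_i-(b_j+b_k)\Big(2\ln\frac\kappa{k_i}+2-\frac\pi{\sqrt3}\Big)\right].\tag{S7}$$

This relates $h(\kappa)$ to the $k^0$ term of the wave function in the zero-range theory.

For identical bosons, Tan [11] defines the hypervolume $D_T$ by writing that term as $D_T+64\pi wa^4\sum_i\ln(k_ia)$. Equation (S7) then gives

$$D_T=h+12\pi wa^4\left[14\pi/\sqrt3-16-16\ln(\kappa a)\right].$$

We now use Tan's result that, at zero effective range, the $n^3$ term of the energy density is

$$\tfrac16D_Tn^3+2\pi a^4n^3\left[8w\ln(na^3)+C^E\right],\qquad C^E=118.499.$$

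Our expression for the same term is $\frac16hn^3+\frac{8\pi}3a^4n^3[j_0+6w\ln(16\pi na/\kappa^2)]$. Equating the two gives

$$j_0=\tfrac34\left[C^E+w\left(14\pi/\sqrt3-16-8\ln16\pi\right)\right]=48.439 .$$

## S3. UNIVERSAL CONSTANTS

Set $\lambda_+=1$ and $U=\ln(4\kappa^2)=2\ln2-L$. Subtracting $\Sigma_\kappa$ amounts to evaluating the large-cutoff asymptotic form at the cutoff $\kappa$. Power divergences are dropped, as in dimensional regularization. They involve only odd powers of momentum, so no finite part is ambiguous.

Below, $\mathrm{Cl}=\mathrm{Cl}_2(\pi/3)=1.01494$ is a Clausen value and $G$ is Catalan's constant.

### Two hard modes: $j_1$ and $j_2$

Put $k_{1,2}=\sinh t_{1,2}$, $u=t_1+t_2$, and $v=t_1-t_2$. Also let $z=e^{-u}$, $r=e^{-|v|}$, $C=\cosh v$, and $B=2k_1k_2$. Then

$$\alpha_1-1=\frac{e^{-v}-z}B,\qquad\alpha_1+\alpha_2=\frac{2\sinh u}B,\qquad\alpha_1\alpha_2-1=\frac{2C}B .$$

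At $\lambda_3=0$, the values of $D$ for parallel and antiparallel momenta factorize:

$$D_\pm=\tfrac12(e^u\mp1)(2C\pm1-z).$$

The two angular integrals we need are

$$B\int\frac{d\cos\vartheta}D=\mathcal L\equiv\ln\frac{D_+}{D_-},\qquad BC\sinh u\int\frac{d\cos\vartheta}{k_3^2D}=\Psi\equiv2\ln\frac{\tanh(u/2)}{\tanh(|v|/2)}-\mathcal L .$$

Both vanish at $u=|v|$. As $u\to\infty$ they tend to $\ell$ and $\ell_0-\ell$ respectively, where $\ell_0=\ln[(C+1)/(C-1)]$.

We expand $N=\alpha_3(\alpha_1+\alpha_2)-2+\lambda_3(\alpha_1\alpha_2-1)$, $\Pi$, and $D$ to first order in $\lambda_3$. This gives

$$-128\pi^3\Sigma=-\frac2\pi\int dt_1dt_2\,(\mathcal F_1+\lambda_3\mathcal F_2),$$

where

$$\begin{aligned}\mathcal F_1&=4(C-z)^2\mathcal L,\\\mathcal F_2&=8C(C-z)\mathcal L+\Big[4\coth u-\frac{2(C+1/C)}{\sinh u}\Big]\Psi+\mathcal F_b,\\\mathcal F_b&=2(C-z)^2(D_+^{-1}-D_-^{-1}).\end{aligned}$$

**Cutoff.** The scheme (S2) is implemented by replacing one factor $\alpha_1+\alpha_2-2$ with $2(\alpha_1-1)$ and restricting to $k_1<\kappa$, that is, $u<U-v$. Equivalently, we integrate $\mathcal F$ over $\int_0^\infty dv\int_v^Udu$ and add $\int_0^\infty dv\,v\tanh v\,\mathcal F|_{u\to\infty}$.

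The added terms are $X_1$ for $\mathcal F_1$ and $2X_1+4X_2$ for $\mathcal F_2$. Equations (S6) and (S5) give

$$X_1=\int_{-\infty}^\infty ve^{2v}\ell\,dv=\frac{\sqrt3\pi}4-\frac{\pi^2}{12},$$

$$X_2=\int_0^\infty v\tanh v\,(\ell_0-\ell)\,dv=\pi\int_{1/2}^1\frac{\arcsin c}c\,dc=\frac\pi2(\pi\ln2-\mathrm{Cl}).$$

**Elementary terms.** Let $\langle f\rangle=\int_0^\infty dv\int_v^Udu\,f\mathcal L$. Write $l_n=\ln(1-r^n)$ and $l_o=2l_3-l_6$. Direct integration gives

$$\begin{aligned}\int_0^r\mathcal L\,dz&=2Cl_o+l_6-3l_2,\\2\int_0^rz\mathcal L\,dz&=-4r+\tfrac12\ell_0+(4C^2+1)l_o+4C(l_6-2l_2),\\\int_v^\infty\mathcal F_b\,du&=8r-4\ell-2(C+1/C)(l_6-l_2).\end{aligned}$$

For the $v$ integrals we use

$$\int_0^\infty l_n\,dv=-\frac{\pi^2}{6n},\qquad\int_0^\infty2\cosh(kv)\,l_n\,dv=\frac\pi k\cot\frac{\pi k}n-\frac n{k^2},$$

$$Y\equiv\int_0^\infty\frac{l_6-l_2}{2C}\,dv=\frac\pi2\ln(2+\sqrt3)-2G=0.23674 .$$

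The results are

$$\langle Cz\rangle=X_1,\qquad\langle z^2\rangle=\frac{3\sqrt3\pi}4-4,\qquad\iint\mathcal F_b=12-\frac{2\pi^2}3-\sqrt3\pi-4Y .$$

**The terms $\langle1\rangle$ and $\langle\cosh2v\rangle$.** The substitution $r=\sin\theta/\sin(b-\theta)$ gives

$$\begin{aligned}\Theta(b)&\equiv\int_0^1\frac{\sin b\;dr}{1+2r\cos b+r^2}\ln\frac{r(1+2r\cos b+r^2)}{1+2r\cos b}\\&=b\ln(2\sin b)-\tfrac32\mathrm{Cl}_2(b)+\tfrac12\mathrm{Cl}_2(2b)+\tfrac12\mathrm{Cl}_2(3b).\end{aligned}$$

Writing

$$\mathcal L=\ln\frac{1-z}{1+z}+\int_{\pi/3}^{2\pi/3}\frac{2\sin b\,db}{2C+2\cos b-z},$$

we find

$$\langle1\rangle=-\tfrac74\zeta(3)+\int_{\pi/3}^{2\pi/3}(Ub+2\Theta)\,db=\frac{\pi^2U}6+\frac{2\pi}3\mathrm{Cl}-\frac{14}3\zeta(3).$$

Next let $Q_\pm=\ln(1\pm r+r^2)$. Integrating by parts in $v$ gives

$$\begin{aligned}\langle\cosh2v\rangle&=-\int_0^\infty\!dv\Big\{(C^2-\tfrac34)l_o-C(U-v+\tfrac12l_6-l_2)+\frac34\sum_\pm\frac{U-v+Q_\pm-\ln(1\pm r)}{2C\pm1}\Big\}\\&=-\frac{\sqrt3\pi}4U+\frac{3\sqrt3\pi}8-\frac{\pi^2}{48}-\frac32+\frac{\sqrt3}4(5\,\mathrm{Cl}-\pi\ln3).\end{aligned}$$

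The last term comes from $\Theta(\pi/3)+\Theta(2\pi/3)=\frac12(\pi\ln3-5\,\mathrm{Cl})$.

**Terms containing $\Psi$.** Expanding the logarithms gives $\iint(\Psi+\mathcal L)=\pi^2U/2-7\zeta(3)$. The remaining terms involve

$$R_1(v)=\int_v^\infty(\coth u-1)\Psi\,du,\qquad R_2(v)=\int_v^\infty\frac{\Psi\,du}{\sinh u}.$$

Differentiating under the integral and using partial fractions in $z$, we obtain

$$\frac{dR_1}{dC}=\frac{Q_+-l_2}{C+1}-\frac{Q_--l_2}{C-1}-\frac{\ell_0-\ell}C,\qquad(C^2-1)\frac{dR_2}{dC}=\ell-\ell_0-\frac{l_6-l_2}C .$$

Integration by parts then gives $\int_0^\infty CR_2\,dv=\pi^2/3+2Y$ and

$$\int_0^\infty R_1\,dv=X_2-\int_0^\infty v\ell\,dv+4\int_0^1\frac{l_2\ln r}{1-r^2}\,dr-2Z(\pi/3).$$

The two explicit integrals equal $\frac{14}9\zeta(3)$ and $\frac74\zeta(3)-\frac{\pi^2}4\ln2$, respectively. The last term is defined by

$$Z(b)=\int_{-1}^1\frac{\ln|r|\,\ln(1-2r\cos b+r^2)}{1-r}\,dr .$$

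It satisfies

$$Z(0)=\tfrac74\zeta(3),\qquad Z'(b)=2\sum_{k\ \rm odd}\frac{\sin kb}{k^2}-\frac\pi2b\cot\frac b2 .$$

Hence $Z(\pi/3)=\frac{49}{18}\zeta(3)-\pi\,\mathrm{Cl}$, and $\int_0^\infty R_1\,dv=\pi\,\mathrm{Cl}-X_2$.

Finally, set $\cos\phi=1/C$ and $\theta=\tanh(u/2)$. Then

$$\Psi=\ln\Big[1+\frac\theta{1-\cos\phi}\Big]-\ln\Big[1+\frac1{\theta(1+\cos\phi)}\Big],$$

so that

$$R_2=2\,\mathrm{Li}_2\Big(\frac{-1}{\sin\phi}\Big)-\sum_\pm\mathrm{Li}_2\Big(\frac{-1}{1\pm\cos\phi}\Big).$$

We write $\mathrm{Li}_2(-s)=-\int_0^1\ln(1+ts)\,dt/t$ and integrate over $\phi$ first. This gives

$$I\equiv\int_0^\infty\frac{R_2}C\,dv=\pi\int_0^{\ln(2+\sqrt3)}t\coth\frac t2\,dt-2\int_0^\infty\frac{v\ln C}C\,dv=3.16043 .$$

The first integral is $2.75867$, from its Taylor series. The second is $\pi^3/8-2G\ln2-2\sum_{n\ge1}(-1)^nH_n/(2n+1)^2=2.75310$, with $H_n$ the harmonic numbers.

**Result.** The factorized part of Eq. (S1) adds $(-128+160\lambda_3)/9\pi$. Collecting all terms, the coefficients of $L$ are $q_1$ and $2q_2$, and

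$$j_1=-2q_1\ln2-4\sqrt3-\frac{13\pi}{12}+\frac{214}{9\pi}+\sqrt3\ln3-\Big(\frac83+\frac{5\sqrt3}\pi\Big)\mathrm{Cl}+\frac{56\zeta(3)}{3\pi},$$

$$j_2=-4q_2\ln2+2\sqrt3(1+\ln3)+\frac{11\pi}6+\frac{52}{9\pi}-\Big(8+\frac{10\sqrt3}\pi\Big)\mathrm{Cl}+\frac{56\zeta(3)+16Y+4I}\pi .$$

### One hard mode: $j_3$

Take $\lambda_2=\lambda_3=\lambda_-$, and write $k=k_1$ and $\alpha=\alpha_1$. To leading order in $\lambda_-$,

$$N=\lambda_-\Big[2(\alpha-1)+\frac1{2k_2^2}+\frac1{2k_3^2}\Big],\qquad D=k^2\alpha+k_2^2+k_3^2 .$$

With $\cot(\psi/2)=\sqrt{1+2\alpha}$, the integrals over $\mathbf k_2$ at fixed $k$ are

$$\int\frac1D=-\frac{k\cot(\psi/2)}{16\pi},\qquad\int\frac1{k_2^2D}=\frac\psi{8\pi k},$$

$$\int\frac1{k_2^2k_3^2D}=\frac{\pi-2\psi}{8\pi k^3\alpha},\qquad\int\frac1{k_2^4D}=-\frac{\cot(\psi/2)}{4\pi k^3(1+\alpha)^2}.$$

The cutoff $k<\kappa$ becomes $2\cos\psi-1>e^{-U}$. The coefficient of $\lambda_-^2$ in $-128\pi^3\Sigma$ is therefore

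$$\begin{aligned}&-64\int d\psi\,\frac{\sin\psi\,(1-\cos\psi)}{2\cos\psi-1}\left[\frac\psi2-\frac38\sin\psi+\frac{\pi-2\psi}{16\cos\psi}\right]\\&\qquad=-q_3U-\frac{17\pi}3+\frac{13\sqrt3}2+3\sqrt3\ln3+\frac83\mathrm{Cl}+\frac{8X_2}\pi .\end{aligned}$$

Here we used partial fractions in $\cos\psi$, together with

$$\int_0^{\pi/3}\ln(2\cos\psi-1)\,d\psi=-\tfrac23\mathrm{Cl},\qquad\int_0^{\pi/3}\Big(\frac\pi2-\psi\Big)\tan\psi\,d\psi=\frac{X_2}\pi .$$

In the scheme (S2), the terms with $i,l\in\{2,3\}$ are cut off on $k_2$ or $k_3$ rather than on $k_1$. The difference is their asymptotic integrand weighted by $v=\ln(k_1/k_2)$:

$$-\frac4\pi\int_{-\infty}^\infty dv\,v\Big[e^{2v}\ell+\frac{e^v(\ell_0-\ell)}{2C}\Big]=-\frac4\pi(X_1+X_2).$$

The factorized part of Eq. (S1) has no $\lambda_-^2$ term. The coefficient of $L$ is thus $q_3$, and

$$j_3=2(\pi-q_3)\ln2-\frac{16\pi}3+\frac{11\sqrt3}2+3\sqrt3\ln3+\frac23\mathrm{Cl}.$$

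Evaluating these expressions gives the values in Eq. (9).
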